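\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\mg}{(\mathcal{M}_{[\mathrm{mg}]})}

\title[A short proof of the comparison theorem for weight matrices]
{A short proof of the comparison theorem for ultradifferentiable classes defined by weight matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

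\begin{document}

\begin{abstract}
Jim\'enez-Garrido, Sanz and Schindl determined when a weight matrix and the matrix of its associated weight functions define the same ultradifferentiable class. We give a short self-contained proof. It uses one estimate for Young conjugates and one trigonometric series, and each of them serves for both the Roumieu and the Beurling type. Their conditions in terms of mixed growth indices turn out to be necessary, but not sufficient, for the equality of the classes. We give counterexamples and prove a corrected version of this part of the theorem.
\end{abstract}

\keywords{Ultradifferentiable classes; weight matrices; Young conjugate; mixed growth indices}
\subjclass{46E10, 26A12, 26A48}

\maketitle

\section{Introduction}
The bounds on derivatives that define an ultradifferentiable class are traditionally taken from a weight sequence \cite{Komatsu} or from a weight function \cite{BMT}. Either choice leads to a Roumieu class $\cE_{\{\star\}}$ and a Beurling class $\cE_{(\star)}$. The symbol $\cE_{[\star]}$ stands for one of the two types, kept fixed throughout a statement.

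Bonet, Meise and Melikhov \cite{BMM} found out when the two constructions give the same class. The weight matrices $\cM=\{M^x:x>0\}$ of Rainer and Schindl \cite{RS} cover both constructions, and for them the comparison takes the following form.
\begin{itemize}
\item[(P)] When does $\cM$ define the same class as the matrix $\omega_{\cM}=\{\omega_{M^x}:x>0\}$ of its associated functions?
\item[(P$'$)] When does a given matrix of weight functions define the same class as the weight matrix formed from its Young conjugates?
\end{itemize}
Sufficient conditions for (P) appear in \cite{Schindl}. Both problems were solved by Jim\'enez-Garrido, Sanz and Schindl in \cite[Theorems 5.4 and 5.6]{JSS}. In the Roumieu case the answer to (P) consists of the mixed moderate growth condition and the mixed $(\omega_1)$ condition:
\begin{gather*}
\forall x\;\exists y\;\exists C>0\;\forall i,j\in\NN:\quad M^x_{i+j}\le C^{i+j}M^y_iM^y_j,\\
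\forall x\;\exists y:\quad \omega_{M^y}(2t)=O(\omega_{M^x}(t))\quad(t\to\infty).
\end{gather*}
Their theorem allows eight equivalent forms of the second condition, and it restates the answer by means of four mixed growth indices.

The proof in \cite{JSS} develops the two conditions separately and imports several theorems from \cite{Schindl} and \cite{RS}. For necessity it uses characteristic functions in the Roumieu case and the closed graph theorem in the Beurling case. We know of no other proof. Later work on inclusion relations, such as \cite{JNS,DNV}, deals with different spaces and also relies on functional analysis.

Our proof needs two lemmas. All the classes involved are defined by sequences of the form $(h^jM^{x;l}_j)_j$. Lemma~\ref{lem:dual} shows that the comparison of any two such sequences is governed by one number,
\[
\lambda_{x,y}(h)=\limsup_{t\to\infty}\frac{\omega_{M^y}(ht)}{\omega_{M^x}(t)} .
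\]
The mixed $(\omega_1)$ condition asks that this number be finite for large $h$, and moderate growth asks that it be small for some $h$. Lemma~\ref{lem:series} turns an inclusion of classes into a comparison of sequences, by one explicit series for both types. Apart from these lemmas we use only that $\lambda$ is submultiplicative. The argument solves (P) and (P$'$) together, and for necessity it needs only the equality of two classes as sets, on one open set.

The ingredients have a history. Conjugating an inequality between weights is standard; see \cite{Komatsu,BMT} and, closest to our use, \cite[Propositions 3.6 and 4.2]{JSS}. The rounding step in Lemma~\ref{lem:dual} is in the spirit of \cite[Lemma 5.7]{RS}. Lemma~\ref{lem:series} is a version of \cite[Proposition 4.6]{RS}, and its series is a variant of the characteristic functions of Bang \cite{Bang}; see also \cite[Theorem 1]{Thilliez}. The gain comes from stating each lemma so that it covers all the cases at once.

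\emph{One implication in each of \cite[Theorems 5.4 and 5.6]{JSS} is false as stated.} The index conditions do not imply the equality of the classes (Example~\ref{ex}). They provide a factor greater than $1$ that may depend on $x$, and iterating such factors need not produce a large one. We prove all the other assertions of the two theorems as they stand. We also show that the false implication becomes true once the factor is required to exceed a fixed $r>1$.

Section~\ref{sec:weights} fixes the notation. Sections~\ref{sec:om1} and~\ref{sec:mg} treat the two growth conditions and their indices. Section~\ref{sec:classes} contains the main results, Theorems~\ref{thm:main} and~\ref{thm:functions}, and the counterexamples.

\section{Weights and classes}\label{sec:weights}

\subsection{Notation}
Let $\NN=\{0,1,2,\dots\}$. For positive sequences, $A_j=O(B_j)$ means $\sup_jA_j/B_j<\infty$. Matrix indices $x,y,z$ range over $(0,\infty)$. We put
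\[
\Q\;:=\;\forall x\,\exists y\quad\text{in the Roumieu case},\qquad
\Q\;:=\;\forall y\,\exists x\quad\text{in the Beurling case}.
\]
Thus our Beurling conditions are those of \cite{JSS} with the letters $x$ and $y$ exchanged. A statement $\Q:P(x,y)$ can be iterated: for every $n$ there are $x_0,\dots,x_n$ with $P(x_{i-1},x_i)$ for $1\le i\le n$, where $x_0$ (Roumieu) or $x_n$ (Beurling) is prescribed.

\subsection{Weight functions and weight sequences}
Let $\mathcal W_0$ be the set of continuous nondecreasing functions $\omega:[0,\infty)\to[0,\infty)$ such that $\omega=0$ on $[0,1]$, $\log t=o(\omega(t))$ as $t\to\infty$, and $\varphi(s):=\omega(e^s)$ is convex. The Young conjugate
\[
\varphi^*(u):=\sup_{s\in\RR}\,(us-\varphi(s)),\qquad u\ge0,
\]
is finite, convex and nondecreasing. It vanishes at $0$, and $\varphi^*(u)/u$ is nondecreasing and tends to $\infty$. Since $\varphi$ has a supporting line of nonnegative slope at each point,
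\begin{equation}\label{eq:biconj}
\varphi(s)=\sup_{u\ge0}\,(us-\varphi^*(u)),\qquad s\in\RR.
\end{equation}

A positive sequence $A$ is \emph{log-convex} if $A_{j+1}/A_j$ is nondecreasing. For each $i$ it then has a supporting geometric sequence:
\begin{equation}\label{eq:support}
\exists\,c,s>0:\qquad cs^j\le A_j\ \text{ for all }j\in\NN,\qquad cs^i=A_i
\end{equation}
(take $s=A_{i+1}/A_i$). Let $\mathcal{LC}$ be the set of log-convex $M$ with $1=M_0\le M_1$ and $M_j^{1/j}\to\infty$. For $M\in\mathcal{LC}$ the associated function $\omega_M(t):=\sup_j\log(t^j/M_j)$, with $\omega_M(0):=0$, lies in $\mathcal W_0$. By \eqref{eq:support} its Young conjugate satisfies $\varphi^*(j)=\log M_j$ for $j\in\NN$ (cf.\ \cite[Proposition 3.2]{Komatsu}).

\subsection{Matrices}\label{sec:matrices}
Throughout, $\cV=\{\omega^x:x>0\}\subseteq\mathcal W_0$ is a \emph{matrix of weight functions}, that is, $\omega^y\le\omega^x$ for $x\le y$. We write $\varphi_x(s):=\omega^x(e^s)$ and
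\[
M^{x;l}_j:=\exp\Bigl(\frac1l\varphi_x^*(lj)\Bigr),\qquad M^x:=M^{x;1},\qquad
G_x(u):=\exp\Bigl(\frac1u\varphi_x^*(u)\Bigr).
\]
Then $M^{x;l}_j=G_x(lj)^j$ for $j\ge1$. The sequences $M^{x;l}$ lie in $\mathcal{LC}$ and are nondecreasing in $x$ and in $l$. Put
\[
\cM:=\{M^x:x>0\},\qquad \Omega^x:=\{M^{x;l}:l>0\},\qquad \cM^{(2)}:=\{M^{x;l}:x,l>0\}.
\]
A \emph{standard log-convex weight matrix} is a nondecreasing family $\{M^x:x>0\}$ in $\mathcal{LC}$. Every such matrix arises in the way just described, from $\cV=\omega_{\cM}$, and $\Omega^x$ is then the matrix called $\Omega_{M^x}$ in \cite{JSS}. So this setting covers both (P) and (P$'$).

\subsection{Function spaces}
Let $U\subseteq\RR^d$ be open and nonempty, and let $K$ run over the compact subsets of $U$ with smooth boundary. For a positive sequence $A$, let $\cE_A(K)$ be the Banach space of smooth functions on $K$ with finite norm $\sup_{\gamma\in\NN^d,\,t\in K}|\partial^\gamma f(t)|/A_{|\gamma|}$. A family $\cA$ of sequences defines
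\[
\varprojlim_K\ \varinjlim_{A\in\cA}\cE_A(K)\quad\text{(Roumieu)},\qquad
\varprojlim_K\ \varprojlim_{A\in\cA}\cE_A(K)\quad\text{(Beurling)}.
\]
The three classes to be compared are defined by the following families, with parameters $x,h,l>0$:
\begin{equation}\label{eq:families}
\cE_{[\cM]}(U):\ (h^jM^{x}_j)_j,\qquad
\cE_{[\cM^{(2)}]}(U):\ (h^jM^{x;l}_j)_j,\qquad
\cE_{[\cV]}(U):\ (M^{x;l}_j)_j.
\end{equation}
Following the approach of \cite{DNV}, write $\cA\,[\le]\,\cB$ if
\[
\forall A\in\cA\ \exists B\in\cB\ \ \text{(Roumieu)},\quad
\forall B\in\cB\ \exists A\in\cA\ \ \text{(Beurling)}:\qquad A_j=O(B_j).
\]
By the definition of the limits, the class of $\cA$ is then continuously included in that of $\cB$.

\section{Mixed conditions of type $(\omega_1)$}\label{sec:om1}
For $h,l>0$ define two numbers in $[0,\infty]$:
\[
\lambda_{x,y}(h):=\limsup_{t\to\infty}\frac{\omega^y(ht)}{\omega^x(t)},\qquad
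\rho_{x,y}(l):=\liminf_{u\to\infty}\frac{G_y(lu)}{G_x(u)}.
\]
The function $\lambda_{x,y}$ is nondecreasing, and whenever both factors on the right are finite,
\begin{equation}\label{eq:submult}
\lambda_{x,z}(hk)\le\lambda_{x,y}(h)\,\lambda_{y,z}(k).
\end{equation}
In the next lemma the parameters may lie on either side of $1$. This is why it also serves for moderate growth.

\begin{lemma}\label{lem:dual}
For all $x,y,a,b,h,k>0$,
\begin{equation}\label{eq:key}
\lambda_{x,y}(h/k)<b/a\ \Longrightarrow\ h^jM^{x;a}_j=O(k^jM^{y;b}_j)\ \Longrightarrow\ \lambda_{x,y}(h/k)\le b/a.
\end{equation}
Moreover, for $h,l>0$,
\begin{equation}\label{eq:inverse}
\lambda_{x,y}(h)<l\ \Longrightarrow\ \rho_{x,y}(l)\ge h,\qquad\qquad
\rho_{x,y}(l)>h\ \Longrightarrow\ \lambda_{x,y}(h)\le l.
\end{equation}
This remains true if $u$ is restricted to any progression $a\NN$ in the definition of $\rho_{x,y}(l)$.
\end{lemma}

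\begin{proof}
We may take $k=1$. Put $l=b/a$ and $\eta=\log h$. The middle statement of \eqref{eq:key} says that, for some constant $C$, the inequality
\begin{equation}\label{eq:conj}
\varphi_x^*(u)+\eta u\le\tfrac1l\varphi_y^*(lu)+C
\end{equation}
holds for all $u\in a\NN$.

If $\lambda_{x,y}(h)<l$, there is $C$ with $\frac1l\varphi_y(s+\eta)\le\varphi_x(s)+C$ for all $s\in\RR$. Hence, for $u\ge0$,
\[
u(s+\eta)-\varphi_x(s)\le u(s+\eta)-\tfrac1l\varphi_y(s+\eta)+C\le\tfrac1l\varphi_y^*(lu)+C .
\]
The supremum over $s$ gives \eqref{eq:conj} for every $u\ge0$. Dividing it by $u$, we also get $\rho_{x,y}(l)\ge h$.

Conversely, let \eqref{eq:conj} hold on $a\NN$. Given $v\ge0$, choose $u\in a\NN$ with $u\le v<u+a$. For $s\ge-\eta$,
\begin{align*}
v(s+\eta)-\tfrac1l\varphi_y^*(lv)&\le(u+a)(s+\eta)-\tfrac1l\varphi_y^*(lu)\\
&\le us-\varphi_x^*(u)+a(s+\eta)+C\ \le\ \varphi_x(s)+a(s+\eta)+C.
\end{align*}
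By \eqref{eq:biconj}, the supremum of the left side over $v$ is $\frac1l\varphi_y(s+\eta)$. Since $s=o(\varphi_x(s))$, we obtain $\lambda_{x,y}(h)\le l$. Finally, if $\rho_{x,y}(l)>h$, then \eqref{eq:conj} holds for all large $u\in a\NN$, hence on all of $a\NN$ with a suitable $C$. So again $\lambda_{x,y}(h)\le l$.
\end{proof}

The eight conditions of \cite[Theorem 3.2]{JSS} can now be treated together.

\begin{theorem}\label{thm:om1}
The following are equivalent.
\begin{itemize}
\item[(i)] $\forall h>1\ \Q:\ \lambda_{x,y}(h)<\infty$.
\item[(ii)] $\Q:\ \lambda_{x,y}(2)<\infty$.
\item[(iii)] $\exists h>1\ \Q\ \exists L\in\NN_{>0}:\ \liminf_{j\to\infty}(M^y_{Lj})^{1/(Lj)}/(M^x_j)^{1/j}>h$.
\item[(iv)] Condition {\rm(iii)} with $\forall h>1$ in place of $\exists h>1$.
\item[(v)] $\forall h>1\ \Q\ \exists l>0\ \forall a>0:\ h^jM^{x;a}_j=O(M^{y;la}_j)$.
\item[(vi)] $\forall h>1\ \forall a>0\ \Q\ \exists b>0:\ h^jM^{x;a}_j=O(M^{y;b}_j)$. In the Beurling case, $b$ is the universally and $a$ the existentially quantified parameter.
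\item[(vii)] $\forall h>1\ \Q\ \exists l>0:\ \rho_{x,y}(l)>h$, with $u\in\NN$ (Roumieu) or $lu\in\NN$ (Beurling).
\item[(viii)] Condition {\rm(vii)} with $u$ real.
\end{itemize}
They are also equivalent to
\begin{equation}\label{eq:oneh}
\exists h>1\ \Q:\ \lambda_{x,y}(h)<\infty.
\end{equation}
\end{theorem}

\begin{proof}
The lower limit in (iii) is $\rho_{x,y}(L)$ taken along $\NN$. So each of the eight conditions implies \eqref{eq:oneh}, by Lemma~\ref{lem:dual}. Iterating \eqref{eq:oneh} and using \eqref{eq:submult}, we may replace $h$ by any power $h^n$, which gives (i).

Now assume (i) and let $h>1$. For the pair $x,y$ that (i) provides at $2h$, choose an integer $l>\lambda_{x,y}(2h)$. Lemma~\ref{lem:dual} gives $\rho_{x,y}(l)\ge2h>h$, and $h^jM^{x;a}_j=O(M^{y;la}_j)$ for every $a>0$. This yields (ii)--(viii).
\end{proof}

\subsection{Growth indices for the mixed $(\omega_1)$ conditions}
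For $r\ge1$ put
\begin{align*}
\alpha_r(\omega^x,\omega^y)&:=\inf\{a>0:\ \exists h>r:\ \lambda_{x,y}(h)<h^a\},\\
\beta_r(M^x,\Omega^y)&:=\sup\{b>0:\ \exists q>1:\ \rho_{x,y}(q)>q^b>r\},
\end{align*}
with $\inf\emptyset=\infty$ and $\sup\emptyset=0$. For $r=1$ these are the indices of \cite[Section 3.1]{JSS}. They are defined there for ordered pairs of weights only. This makes no difference, since all our conditions persist when $y$ increases or $x$ decreases. By Lemma~\ref{lem:dual}, it does not matter below whether the limit in $\rho$ is taken along the reals or along a progression.

\begin{proposition}\label{prop:ind1}
For $r\ge1$, we have $\alpha_r(\omega^x,\omega^y)<\infty$ if and only if $\beta_r(M^x,\Omega^y)>0$. For $r>1$, the statement $\Q:\alpha_r(\omega^x,\omega^y)<\infty$ is equivalent to the conditions of Theorem~\ref{thm:om1}.
\end{proposition}

\begin{proof}
By definition, the two index inequalities mean
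\[
\exists h>r:\ \lambda_{x,y}(h)<\infty\qquad\text{and}\qquad\exists q>1:\ \rho_{x,y}(q)>r .
\]
These are equivalent by \eqref{eq:inverse}: take $q>\max(1,\lambda_{x,y}(h))$ in one direction and $r<h<\rho_{x,y}(q)$ in the other. Under the prefix $\Q$, the first of them follows from Theorem~\ref{thm:om1}(i). If $r>1$, it implies \eqref{eq:oneh} with $h=r$.
\end{proof}

\section{Mixed conditions of moderate growth}\label{sec:mg}
In our notation the condition reads
\[
\mg\qquad\Q\ \exists C>0\ \forall i,j\in\NN:\quad M^x_{i+j}\le C^{i+j}M^y_iM^y_j .
\]
The following is a form of \cite[Proposition 3.6]{Schindl}, which extends \cite[Proposition 3.6]{Komatsu}.

\begin{proposition}\label{prop:mg}
The following are equivalent.
\begin{itemize}
\item[(i)] $\mg$.
\item[(ii)] $\exists l<1\ \Q\ \exists h>0:\ \lambda_{x,y}(h)<l$.
\item[(iii)] $\forall l>0\ \Q\ \exists h>0:\ \lambda_{x,y}(h)<l$.
\end{itemize}
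\end{proposition}

\begin{proof}
Note that $M^{x;2}_j=(M^x_{2j})^{1/2}$. Taking $i=j$ in (i) gives $C^{-j}M^{x;2}_j\le M^y_j$. By \eqref{eq:key}, $\lambda_{x,y}(1/C)\le1/2$, so (ii) holds. Iterating (ii) and using \eqref{eq:submult}, we may replace $l$ by $l^n$, which gives (iii).

Finally, (iii) with $l=1/2$ and \eqref{eq:key} give $h^jM^{x;2}_j=O(M^y_j)$. Since $M^{x;2}_0=M^y_0=1$, there is $C$ with $M^{x;2}_j\le C^jM^y_j$ for all $j$. By log-convexity, $M^x_{i+j}\le M^{x;2}_iM^{x;2}_j$, and (i) follows.
\end{proof}

\subsection{Growth indices for mixed moderate growth}
For $r\ge1$ put
\begin{align*}
\beta_r(\omega^y,\omega^x)&:=\sup\{b>0:\ \exists h>1:\ 1/\lambda_{x,y}(1/h)>h^b>r\},\\
\alpha_r(M^y,\Omega^x)&:=\inf\{a>0:\ \exists q>r:\ 1/\rho_{x,y}(1/q)<q^a\}.
\end{align*}
Here $1/\lambda_{x,y}(1/h)=\liminf_{t\to\infty}\omega^x(ht)/\omega^y(t)$ and $1/\rho_{x,y}(1/q)=\limsup_{u\to\infty}G_x(qu)/G_y(u)$. So for $r=1$ these are the indices of \cite[Section 4.1]{JSS}.

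\begin{proposition}\label{prop:ind2}
For $r\ge1$, we have $\beta_r(\omega^y,\omega^x)>0$ if and only if $\alpha_r(M^y,\Omega^x)<\infty$. For $r>1$, the statement $\Q:\beta_r(\omega^y,\omega^x)>0$ is equivalent to $\mg$.
\end{proposition}

\begin{proof}
By definition, the two index inequalities mean
\[
\exists h>1:\ \lambda_{x,y}(1/h)<1/r\qquad\text{and}\qquad\exists q>r:\ \rho_{x,y}(1/q)>0 .
\]
These are equivalent by \eqref{eq:inverse}: take $\lambda_{x,y}(1/h)<1/q<1/r$ in one direction and $1/h<\min(1,\rho_{x,y}(1/q))$ in the other. Under the prefix $\Q$, the first of them follows from Proposition~\ref{prop:mg}(iii), because $\lambda_{x,y}$ is nondecreasing. If $r>1$, it implies Proposition~\ref{prop:mg}(ii).
\end{proof}

\section{Equality of the classes}\label{sec:classes}

\subsection{Starting from a weight matrix}
It remains to pass from spaces back to sequences.

\begin{lemma}\label{lem:series}
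Let $\cA$ and $\cB$ be two of the families \eqref{eq:families}. If, on some nonempty open set $U$, the class of $\cA$ is a subset of the class of $\cB$, then $\cA\,[\le]\,\cB$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $A^1\ge A^2\ge\cdots$ in $\cA$ and $B^1\le B^2\le\cdots$ in $\cB$ with $\sup_jA^n_j/B^n_j=\infty$ for every $n$. In the Roumieu case we take $A^n$ independent of $n$ and give all parameters of $B^n$ the value $n$. In the Beurling case we take $B^n$ independent of $n$ and give all parameters of $A^n$ the value $1/n$.

Choose $j_n$ with $A^n_{j_n}\ge4^nB^n_{j_n}$. By \eqref{eq:support} there are $c_n,s_n>0$ such that $c_ns_n^j\le A^n_j$ for all $j$, with equality at $j=j_n$. Put
\[
f(t):=\sum_{n\ge1}2^{-n}c_n(\cos s_nt+\sin s_nt),\qquad F_j:=\sum_{n\ge1}2^{-n}c_ns_n^j .
\]
Fix $m\ge1$. The terms of $F_j$ with $n\ge m$ add up to at most $A^m_j$. Each of the finitely many others is $O(A^m_j)$, because $(A^m_j)^{1/j}\to\infty$. Hence $f$ is smooth and
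\[
\sup_{t\in\RR}|f^{(j)}(t)|\le2F_j=O(A^m_j).
\]
At $t=0$ all terms of the $j$-th derivative have the same sign, so $|f^{(j)}(0)|=F_j$. Therefore
\[
|f^{(j_n)}(0)|\ge2^{-n}A^n_{j_n}\ge2^nB^m_{j_n}\qquad(n\ge m).
\]
Both estimates hold for every $m$. So, for $p\in U$, the function $t\mapsto f(t_1-p_1)$ belongs to the class of $\cA$ on $U$ but not to that of $\cB$, a contradiction.
\end{proof}

With $\cV=\omega_{\cM}$, the next theorem is the corrected form of \cite[Theorem 5.4]{JSS}. Condition (ii$'$) is an addition.

\begin{theorem}\label{thm:main}
Let $\cV$ and $\cM$ be as in Section~\ref{sec:matrices}. For instance, let $\cM$ be any standard log-convex weight matrix and $\cV=\omega_{\cM}$. Let $U\subseteq\RR^d$ be open and nonempty, and let $r>1$. For either type the following are equivalent.
\begin{itemize}
\item[(i)] $\mg$ holds, together with one (equivalently, each) of the conditions of Theorem~\ref{thm:om1}.
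\item[(ii)] $\cE_{[\cM]}(U)=\cE_{[\cM^{(2)}]}(U)=\cE_{[\cV]}(U)$ as topological vector spaces.
\item[(ii$'$)] $\cE_{[\cM]}(U)=\cE_{[\cV]}(U)$ as sets.
\item[(iii)$_r$] $\Q:\alpha_r(M^y,\Omega^x)<\infty$, and $\Q:\beta_r(M^x,\Omega^y)>0$.
\item[(iv)$_r$] $\Q:\beta_r(\omega^y,\omega^x)>0$, and $\Q:\alpha_r(\omega^x,\omega^y)<\infty$.
\end{itemize}
The conditions {\rm(iii)}$_1$ and {\rm(iv)}$_1$ are equivalent to each other and follow from the ones above.
\end{theorem}

\begin{proof}
Conditions (iii)$_r$ and (iv)$_r$ become weaker as $r$ decreases. So Propositions~\ref{prop:ind1} and~\ref{prop:ind2} contain all the assertions about indices. Also, (ii)$\Rightarrow$(ii$'$) is trivial.

(i)$\Rightarrow$(ii). The two outer families in \eqref{eq:families} are contained in the middle one. Hence it suffices to obtain
\[
h^jM^{x;a}_j=O(k^jM^{y;b}_j)
\]
with one side prescribed and the other side in either of the outer families. By \eqref{eq:key}, we only have to arrange that $\lambda_{x,y}(h/k)<b/a$.

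In the Roumieu case $x,h,a$ are prescribed. For $k=1$, Theorem~\ref{thm:om1}(i) supplies $y$, and we take $b$ large. For $b=1$, Proposition~\ref{prop:mg}(iii) supplies $y$ and $k$.

In the Beurling case $y,k,b$ are prescribed. For $h=1$, Theorem~\ref{thm:om1}(i) supplies $x$, and we take $a$ small. For $a=1$, Proposition~\ref{prop:mg}(iii) supplies $x$ and $h$.

(ii$'$)$\Rightarrow$(i). Lemma~\ref{lem:series}, applied to both inclusions, gives
\[
\begin{array}{lll}
\text{Roumieu:}&\forall x\,\exists y,b:\ 2^jM^x_j=O(M^{y;b}_j),&\quad\forall x\,\exists y,k:\ M^{x;2}_j=O(k^jM^y_j);\\[3pt]
\text{Beurling:}&\forall y\,\exists x,a:\ M^{x;a}_j=O(2^{-j}M^y_j),&\quad\forall y\,\exists x,h:\ h^jM^x_j=O(M^{y;1/2}_j).
\end{array}
\]
By \eqref{eq:key}, the left column yields $\Q:\lambda_{x,y}(2)<\infty$, which is Theorem~\ref{thm:om1}(ii). The right column yields $\Q\ \exists h>0:\lambda_{x,y}(h)\le1/2$, which gives $\mg$ by Proposition~\ref{prop:mg}.
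\end{proof}

For a single weight the prefix $\Q$ disappears, and (iv)$_1$ implies (iv)$_r$ for $r>1$ close to $1$. Thus $r=1$ is admissible in the classical setting of \cite{BMM}. It is not admissible for matrices: each of the two growth conditions can fail.

\begin{example}\label{ex}
Let $\kappa(x):=1+x/(1+x)$, which is strictly increasing with values in $(1,2)$. Both matrices below are standard log-convex, and we take $\cV=\omega_{\cM}$. The function $G_x$ is nondecreasing with $G_x(j)=(M^x_j)^{1/j}$, and this gives its asymptotic behaviour.

(a) Let $M^x_j:=(\kappa(x)\log(e+j))^j$; note that $u\mapsto u\log\log(e+u)$ is convex on $[0,\infty)$. Then $G_x(u)/\log u\to\kappa(x)$, so
\[
\rho_{x,y}(l)=\kappa(y)/\kappa(x)\qquad\text{for all }l>0 .
\]
For $x<y$ this exceeds $1$. Hence $\beta_1(M^x,\Omega^y)>0$ and $\alpha_1(M^y,\Omega^x)<\infty$, and (iii)$_1$ holds for both types. But $\rho_{x,y}<2$ for all $x,y$, so Theorem~\ref{thm:om1}(viii) fails for both types.

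(b) Let $M^x_j:=\exp(\kappa(x)j^2)$. Then $u^{-1}\log G_x(u)\to\kappa(x)$, so $\rho_{x,y}(l)=\infty$ whenever $l>\kappa(x)/\kappa(y)$. For $x<y$ this range contains numbers on both sides of $1$, so again (iii)$_1$ holds for both types. But
\[
M^x_{2j}/(M^y_j)^2=\exp\bigl((4\kappa(x)-2\kappa(y))j^2\bigr),\qquad4\kappa(x)>2\kappa(y)\ \text{ for all }x,y,
\]
so $\mg$ fails for both types.

In either example (iii)$_1$ and (iv)$_1$ hold, while (i) and (ii) do not.
\end{example}

Example~\ref{ex}(a) locates the gap in \cite{JSS}. It is the finite iteration in the proof of (ii)$\Rightarrow$(i) in \cite[Theorem 3.7]{JSS}. Along any chain $x_0<x_1<\cdots$, every factor $\kappa(x_i)/\kappa(x_{i-1})$ exceeds $1$, yet their products stay below $2$. Example~\ref{ex}(b) shows that \cite[Theorem 4.4]{JSS} needs the same correction.

\subsection{Starting from a matrix of weight functions}
The corrected form of \cite[Theorem 5.6]{JSS} needs no further estimate.

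\begin{theorem}\label{thm:functions}
Let $\cV=\{\omega^x:x>0\}\subseteq\mathcal W_0$ be a matrix of weight functions, and let $\cN=\{N^x:x>0\}$ with $N^x_j:=\exp\varphi_x^*(j)$. Let $r>1$. For either type the following are equivalent.
\begin{itemize}
\item[(i)] $\cN$ satisfies $\mg$ and one (equivalently, each) of the conditions of Theorem~\ref{thm:om1}, formed with $\omega_{\cN}$.
\item[(ii)] $\cE_{[\cV]}=\cE_{[\cN]}$ as topological vector spaces.
\item[(iii)$_r$] $\Q:\beta_r(\omega^y,\omega^x)>0$, and $\Q:\alpha_r(\omega^x,\omega^y)<\infty$.
\end{itemize}
Condition {\rm(iii)}$_1$ follows from these, but does not imply them.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main} to $\cV$, for which $\cM=\cN$. Both $\mg$ and Theorem~\ref{thm:om1}(iii) involve only the sequences $N^x$. So condition (i) is the same whether it is formed with $\cV$ or with $\omega_{\cN}$. Example~\ref{ex} shows that (iii)$_1$ is not sufficient.
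\end{proof}

\end{document}
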